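\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}
\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}

\title[Detachable trees]{Detachable trees in $k$-connected bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-connected, bipartite graph, tree embedding, minimum degree}
\subjclass{05C40, 05C05}

\begin{abstract}
Let $G$ be a $k$-connected bipartite graph, and let $T$ be a tree whose larger colour class has $t$ vertices.
A copy of $T$ in $G$ is \emph{detachable} if deleting its vertices leaves a $k$-connected graph.
Luo, Tian and Wu conjectured that minimum degree $t+k$ forces a detachable copy.
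We prove that minimum degree $t+2k+1$ does, so the conjecture holds up to an additive term that is independent of $T$.
We also prove the exact conjecture, for every $k$, when $T$ is a lobster.
This covers all caterpillars and all trees of diameter at most five.
We do not settle the exact conjecture for arbitrary trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a $k$-connected graph, where $k\ge1$, and let $T$ be a tree with $m$ vertices.
Call a copy of $T$ in $G$ \emph{detachable} if the graph obtained by deleting its vertices is $k$-connected.
Chartrand, Kaugars and Lick~\cite{ckl} found a detachable vertex whenever $\delta(G)\ge\lfloor 3k/2\rfloor$.
Mader~\cite{mader} conjectured that $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$ gives a detachable copy of $T$, and proved this for paths; see \cite{dt,hl,lyh} for later work.

This paper is about bipartite graphs.
Let $t$ be the size of the larger colour class of $T$.
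Luo, Tian and Wu~\cite{ltw} conjectured that
\begin{quote}
\emph{every $k$-connected bipartite graph with minimum degree at least $t+k$ has a detachable copy of $T$.}
\end{quote}
As they observed, $K_{t+k-1,t+k-1}$ shows that the bound cannot be lowered.
Hong, Wu and Liu proved the conjecture for $k\le3$ (see the account in \cite{mlzh}).
For general $k$, Yang and Tian~\cite{yt} proved it for paths of odd order, and Ma, Liu, Zhang and Hong~\cite{mlzh} proved it for all paths and for paths with one pendant vertex added.
For arbitrary $k$ and $T$, Chu, Fujita, Park and Ryu~\cite{cfpr} showed that minimum degree $2k+3m-4$ suffices in triangle-free graphs, with a refinement for bipartite graphs.
We know of no earlier bound of the form $t+f(k)$ that is valid for all $k$ and all trees.

In Section~\ref{secgeneral}, we show that minimum degree $t+2k+1$ suffices for every tree.
This is $k+1$ more than conjectured.
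In Section~\ref{seclobster}, we show that $t+k$ suffices when $T$ is a lobster.
In both cases, one may prescribe which colour class of $T$ lies on which side of $G$.
The two results are put together as Theorem~\ref{main} in the last section.

Our strategy has a parallel in the work of Brettell, Whittle and Williams~\cite{bww} on detachable pairs in $3$-connected matroids.
When a deletion opens up a separation, they pass to a minimal separating set on the side away from the minor that is to be kept.
Every element of this set is removable, and they exploit that freedom when the deleted element is put back.
Lemmas~\ref{dense} and~\ref{exchange} give the corresponding freedom here.
No matroid result is used, and minimal separating sets already appear for graphs in \cite{ckl,mader}.

Two ideas are borrowed.
The linked sets of Section~\ref{secprelim} are essentially the highly connected sets of Diestel, Jensen, Gorbunov and Thomassen~\cite{djgt}.
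The plan of maximising a well-connected structure outside the tree, and then moving the tree off a vertex, is that of Diwan and Tholiya~\cite{dt} and of Hong and Liu~\cite{hl}.
In particular, Lemma~\ref{key} is a bipartite counterpart of \cite[Lemma~3.2]{hl}.
The work of Hong, Wu and Liu, which we know only through \cite{mlzh}, may contain a similar lemma.
All the results that we need are proved below.

\section{Leaves, twigs and lobsters}
\label{sectrees}

Throughout, $G$ is a finite simple bipartite graph with vertex set $V$ and sides $V_1$ and $V_2$, and $T$ is a rooted tree with colour classes $T_1$ and $T_2$.
We refer to the vertices of $T$ as \emph{nodes}, and regard $T_i$ and $V_i$ as lying on the same side.
For a node $u$, we write $T(u)$ for the set consisting of $u$ and its descendants.

\begin{definition}
A \emph{leaf} is a node with no children.
A \emph{twig} is a node that has at least one child, and all of whose children are leaves.
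\end{definition}

For each node $u$, fix a deepest node $u^\circ$ of $T(u)$ on the same side as $u$.
As $u^\circ$ has no grandchildren, it is a leaf or a twig.

\begin{definition}
The tree $T$ is a \emph{lobster} if it has a path $v_1\dotsm v_n$, its \emph{spine}, such that every node is within distance two of this path.
\end{definition}

We root a lobster at $v_1$, so that every node off the spine is a leaf or a twig.

\begin{definition}
An \emph{embedding} of a set of nodes in a subgraph $H$ of $G$ is an injection into $V(H)$ that respects sides and sends adjacent nodes to adjacent vertices.
A \emph{copy} of $T$ is the image of an embedding of all the nodes.
\end{definition}

For $v\in V_i$, let $\tau(v)=|T_{3-i}|$.
Thus $v$ has at most $\tau(v)$ neighbours in any copy of $T$.
We say that $v$ is \emph{rich} in $H$ if its degree in $H$ is at least $\tau(v)$.
A greedy argument shows that $G$ has a copy of $T$ when $G$ has an edge and all of its vertices are rich.

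\section{Preliminaries}
\label{secprelim}

We write $W+x$ for $W\cup\{x\}$ and $W-x$ for $W-\{x\}$.
A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ vertices.

Let $W\subseteq V$.
A \emph{separation} of $W$ is a partition $(A,Z,C)$ of $W$, with empty parts allowed, such that no edge joins $A$ to $C$.
Its \emph{order} is $|Z|$.
For $p\ge1$, a \emph{$p$-pocket} of $W$ is a non-empty set $P\subseteq W$ with at most $p$ neighbours in $W-P$.
Let $d_W(v)$ be the number of neighbours of $v$ in $W$.

Adjacent vertices of $G$ have no common neighbour, which gives the next lemma.

\begin{lemma}
\label{size}
If a $p$-pocket $P$ of $W$ contains an edge $uv$, then $|P|\ge d_W(u)+d_W(v)-p$.
If $G[W]$ is non-empty, has minimum degree at least $k$, and is not $k$-connected, then $W$ has a separation $(A,Z,C)$ with $|Z|<k$ and $|A|,|C|>k$.
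\end{lemma}

A set $B\subseteq W$ is \emph{linked} in $W$ if every separation $(A,Z,C)$ of $W$ of order less than $k$ satisfies
\[
|B-A|\le|Z| \quad\text{or}\quad |B-C|\le|Z|.
\]
A set that is linked in $W$ is linked in every superset of $W$.
If $G$ is $k$-connected, then every subset of $V$ is linked in $V$.

Let $S\subseteq W\cap W'$.
A separation $(A,Z,C)$ of $W$ \emph{matches} a separation $(A',Z',C')$ of $W'$ \emph{over $S$} if
\[
|Z|\le|Z'|,\qquad A\cap S\subseteq A',\qquad C\cap S\subseteq C'.
\]
We say that $W'$ \emph{replaces $W$ over $S$} if every separation of $W'$ is matched over $S$ by a separation of $W$.
This relation is transitive, and it persists when $S$ is made smaller.

\begin{lemma}
\label{transfer}
Suppose that $W'$ replaces $W$ over $S$.
\begin{enumerate}
\item Every subset of $S$ that is linked in $W$ is linked in $W'$.
\item If $Q\subseteq S$, then $W'-Q$ replaces $W-Q$ over $S-Q$.
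\end{enumerate}
\end{lemma}

\begin{proof}
If a separation of $W'$ shows that $B\subseteq S$ is not linked, then so does any separation that matches it.
This proves (i).
For (ii), let $(A',Z',C')$ be a separation of $W'-Q$, and let $(A,Z,C)$ match $(A',Z'\cup Q,C')$ over $S$.
Then $Q\subseteq Z$,so $(A,Z-Q,C)$ matches $(A',Z',C')$ over $S-Q$.
\end{proof}

Let $P$ be a $p$-pocket of $W$.
A vertex $v\in P$ is \emph{spare} if $W-v$ replaces $W$ over $W-P$.
A separation of $W$ is \emph{tight} for $P$ if it is not matched over $W-P$ by a separation of $W$ of smaller order.
If $v$ is not spare, then some separation $(A,Z,C)$ with $v\in Z$ is tight for $P$: take an unmatched separation of $W-v$, and add $v$ to its middle part.

\begin{lemma}
\label{uncross}
Let $P$ be a $p$-pocket of $W$, and let $(A,Z,C)$ be tight for $P$.
Then $|P\cap Z|\le p/2$.
Moreover, some set of at most $p$ vertices contains $P\cap Z$ and all the neighbours of $P\cap A$ in $W-(P\cap A)$.
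The same holds for $P\cap C$.
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbours of $P$ in $W-P$.
The separation
\[
\bigl(A-(P\cup N),\ (Z-P)\cup(A\cap N),\ C\cup P\bigr)
\]
matches $(A,Z,C)$ over $W-P$ unless its order exceeds $|Z|$.
By tightness, its order is at least $|Z|$, so $|P\cap Z|\le|A\cap N|$.
Symmetrically, $|P\cap Z|\le|C\cap N|$.
Hence $|P\cap Z|\le p/2$, and $(P\cap Z)\cup(N-C)$ is the required set for $P\cap A$.
\end{proof}

\begin{lemma}
\label{dense}
Let $P$ be a $p$-pocket of $W$.
\begin{enumerate}
\item If $P$ is a minimal $p$-pocket and $d_W(v)>p$ for all $v\in P$, then every vertex of $P$ is spare.
\item Suppose that $|P|>p/2$, that $d_W(v)\ge p$ for all $v\in P$, and that the vertices $v\in P$ with $d_W(v)=p$ are pairwise non-adjacent.
Then some vertex of $P$ is spare.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the set $P$ contains an edge, so $|P|>p$ by Lemma~\ref{size}.
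If some vertex is not spare, then Lemma~\ref{uncross} shows that $P\cap A$ or $P\cap C$ is a smaller $p$-pocket; a contradiction.

In (ii), we may shrink $P$, and so assume that every $p$-pocket properly contained in $P$ has at most $p/2$ vertices.
By Lemma~\ref{size}, no such pocket contains an edge.
Suppose that $v\in P$ is not spare, and take a tight separation $(A,Z,C)$ with $v\in Z$.
As $|P\cap Z|\le p/2$, we may assume that there is a vertex $u\in P\cap A$.
Now $P\cap A$ is a $p$-pocket with no edges, so all the neighbours of $u$ in $W$ lie in the set given by Lemma~\ref{uncross}.
That set contains $v$ and has at most $p$ vertices.
Hence $d_W(u)=p$, and $u$ is adjacent to $v$.
If $u$ is not spare either, then the same argument gives a neighbour $u'\in P$ of $u$ with $d_W(u')=p$; a contradiction.
\end{proof}

\begin{lemma}
\label{exchange}
Let $x\in V-W$, and let $P$ be minimal among the $p$-pockets of $W+x$ that contain $x$.
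\begin{enumerate}
\item For every $v\in P-x$, the set $W+x-v$ replaces $W$ over $W-P$.
\item If $d_W(x)>p$, then there is some $v\in P-x$ such that either $W-v$ replaces $W$ over $W-P$, or $G[W+x-v]$ has more edges than $G[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a separation $(A,Z_0,C)$ of $W+x-v$ is not matched over $W-P$ by any separation of $W$.
Then $(A,Z_0+v,C)$ is a separation of $W+x$.
Deleting $x$ from a separation of $W+x$ gives a separation of $W$.
It follows that $x\notin Z_0$, and that $(A,Z_0+v,C)$ is tight for $P$.
By Lemma~\ref{uncross}, either $P\cap A$ or $P\cap C$ is a $p$-pocket of $W+x$ that contains $x$ but not $v$.
This contradicts the minimality of $P$, and proves (i).

For (ii), we may assume that $d_{W+x}(v)\ge d_W(x)>p$ for all $v\in P-x$, as otherwise the second outcome holds.
The vertex $x$ has a neighbour in $P$, so $|P-x|>p$ by Lemma~\ref{size}.
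Now $P-x$ is a $p$-pocket of $W$, and each of its vertices has $d_W(v)\ge p$.
Those with equality are neighbours of $x$, so they are pairwise non-adjacent.
Lemma~\ref{dense}(ii) gives the first outcome.
\end{proof}

Each of our two embedding arguments ends with the next lemma.
One should think of $E$ as a set of awkward vertices, each charged to a node that has yet to be embedded.

\begin{lemma}
\label{complete}
Let $\Sigma$ be a set of twigs, and let $L$ be a set of leaves that includes all the children of nodes in $\Sigma$.
Suppose that the root is not in $\Sigma\cup L$, and let $\phi$ be an embedding in $H$ of the nodes outside $\Sigma\cup L$.
Let $E\subseteq V(H)$ be a set of vertices not used by $\phi$, and let $\pi\colon E\to\Sigma\cup L$ be a side-respecting injection.
Suppose that
\begin{enumerate}[label=\rm(\alph*)]
\item if $u\notin\Sigma$ has a child in $\Sigma\cup L$, then $\phi(u)$ is rich in $H$;
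\item if $u$ has a child in $\Sigma$, then each unused neighbour of $\phi(u)$ in $H$ is rich in $H$ or belongs to $E$; and
\item if $e\in E$ is not rich in $H$ and $\pi(e)\in\Sigma$, then every child of $\pi(e)$ is the image under $\pi$ of a neighbour of $e$ in $H$.
\end{enumerate}
Then $H$ contains a copy of $T$.
\end{lemma}

\begin{proof}
Embed the nodes of $\Sigma$ in non-increasing order of their numbers of children, never using a vertex of $\pi^{-1}(L)$.
Suppose that $\sigma\in\Sigma\cap T_i$ is next, and that $j$ nodes of $\Sigma\cap T_i$ remain, including $\sigma$.
At most $|T_i|-j$ vertices of $V_i$ are used or lie in $\pi^{-1}(L)$.
So, by (a), the image of the parent of $\sigma$ has at least $j$ other neighbours.
If one of these is rich, we map $\sigma$ to it.
Otherwise, by (b), they all lie in $E$, and $\pi$ maps them to distinct nodes of $\Sigma\cap T_i$.
At most $j-1$ nodes of $\Sigma\cap T_i$ have fewer children than $\sigma$.
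Hence we can map $\sigma$ to one of these neighbours, $e$ say, such that $\pi(e)$ has at least as many children as $\sigma$.

Next, whenever a node of $\Sigma$ has been mapped to a vertex $e$ that is not rich, embed its children at the neighbours of $e$ given by (c).
These neighbours lie in $\pi^{-1}(L)$, so they are unused, and they are different for different vertices $e$.
The parent of each remaining leaf is mapped to a rich vertex, so the remaining leaves can be embedded greedily.
\end{proof}

\section{The general case}
\label{secgeneral}

Our goal in this section is the following theorem.

\begin{theorem}
\label{general}
If $G$ is $k$-connected and every vertex $v$ has degree at least $\tau(v)+2k+1$, then $G$ has a detachable copy of $T$.
\end{theorem}

\subsection*{A preparatory lemma}

A vertex that cannot be added to a linked set is trapped in a pocket.

\begin{lemma}
\label{grow}
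Let $B$ be linked in $W$, and let $x\in V-W$.
If $B+x$ is not linked in $W+x$, then $x$ lies in a subset of $(W+x)-B$ that has at most $2k-2$ neighbours in the rest of $W+x$.
\end{lemma}

\begin{proof}
Let $(A,Z,C)$ be a separation of $W+x$ with $|Z|<k$, such that $(B+x)-A$ and $(B+x)-C$ each have more than $|Z|$ vertices.
If $x\in Z$, then $(A,Z-x,C)$ shows that $B$ is not linked in $W$.
So we may assume that $x\in A$, and hence $|B-A|>|Z|$.
Since $B$ is linked in $W+x$, we deduce that $|A\cap B|\le|B-C|\le|Z|$.
The set $A-B$ contains $x$, and its neighbours in the rest of $W+x$ lie in $Z\cup(A\cap B)$.
\end{proof}

\subsection*{A key lemma}

The next lemma lets us move the tree.
Note that nothing is assumed about the degrees of the vertices in $\Lambda$.

\begin{lemma}
\label{key}
Let $H$ be a subgraph of $G$ that has more than $m$ vertices and contains a copy of $T$.
Let $\Lambda$ be the set of vertices that lie in every copy of $T$ in $H$.
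If each $v\in V(H)-\Lambda$ has degree greater than $\tau(v)$ in $H$, then $\Lambda=\emptyset$.
\end{lemma}

\begin{proof}
Adjacency in this proof refers to $H$.
Suppose that $\Lambda\neq\emptyset$, and let $\psi$ be an embedding of $T$ in $H$.
Choose a deepest node $b_0$ such that $\psi(b_0)\in\Lambda$, and either $b_0$ is the root or its parent is mapped outside $\Lambda$.
Let $D$ be the set of nodes of $T(b_0)$ that are mapped into $\Lambda$.
By the choice of $b_0$, the set $D$ induces a subtree containing $b_0$.

A \emph{tip} is a node of $D$ with no child in $D$.
An \emph{entry} is a node outside $D$ whose parent is in $D$.
Let $M$ consist of $D$, the entries, and the nodes outside $T(b_0)$.
Then $\Lambda\subseteq\psi(M)$, and no entry is mapped into $\Lambda$.

Call a tip $\ell$ \emph{long} if $\ell^\circ$ is a twig different from $\ell$.
For a long tip $\ell$, let $r_\ell$ be the child of $\ell$ that is an ancestor of $\ell^\circ$, and let $f_\ell$ be the number of children of $\ell^\circ$.
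These children are leaves outside $M$, on the same side as the entry $r_\ell$.
Taking the long tips in turn, choose a set $X_\ell$ of neighbours of $\psi(\ell)$ that avoids $\psi(M)$ and the sets already chosen, and is as large as possible subject to $|X_\ell|\le f_\ell-1$.
If $|X_\ell|<f_\ell-1$, we say that $\ell$ is \emph{exhausted}.
Let $\pi$ map each $X_\ell$ injectively to the children of $\ell^\circ$.

A vertex of $H$ is \emph{ordinary} if it lies neither in $\psi(M)$ nor in any $X_\ell$.
No ordinary vertex is in $\Lambda$, and the image of an exhausted tip has no ordinary neighbour.
The maps $\psi^{-1}$ and $\pi$ together show that at most $|T_i|$ vertices of $V(H)\cap V_i$ are not ordinary.
So every vertex outside $\Lambda$ has an ordinary neighbour.

\begin{sublemma}
\label{port}
There is a node $b\in D$, and an ordinary vertex $h$ on the same side, such that
\begin{enumerate}
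\item if $b$ has a parent $a$, then $h$ is adjacent to $\psi(a)$; and
\item if $u\in D\cap T(b)$ is not a tip, then $\psi(u)$ has no ordinary neighbour.
\end{enumerate}
\end{sublemma}

\begin{slproof}
Suppose that some node of $D$ is not a tip and is mapped to a vertex with an ordinary neighbour.
Let $a$ be a deepest such node, let $h$ be such a neighbour, and let $b$ be a child of $a$ in $D$.
Then (i) and (ii) hold.

If there is no such node, take $b=b_0$, so that (ii) holds.
When $b_0$ has a parent, its image is outside $\Lambda$, and so has an ordinary neighbour $h$.
When $b_0$ is the root, take any vertex outside $\Lambda$; one exists since $H$ has more than $m$ vertices.
It has an ordinary neighbour, which in turn has an ordinary neighbour, and one of these two is on the same side as $b_0$.
\end{slproof}

We now construct a copy of $T$ that avoids $\psi(b)$.
As $\psi(b)\in\Lambda$, this will be a contradiction.
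To begin, let $\phi$ agree with $\psi$ on $M-T(b)$.

\begin{sublemma}
\label{outside}
We can extend $\phi$ to all the non-leaf nodes outside $M\cup T(b)$, using only ordinary vertices other than $h$.
\end{sublemma}

\begin{slproof}
These nodes are descendants of entries outside $T(b)$.
Embed them one at a time, parents first, and suppose that $u\in T_i$ is next.
The parent of $u$ is mapped outside $\Lambda$, so its image has more than $|T_i|$ neighbours.
The vertices that are used or not ordinary correspond injectively to nodes of $M$, leaves outside $M$, and nodes embedded earlier in this step.
None of these nodes is $u$.
So, counting $h$ as well, at most $|T_i|$ neighbours are unavailable.
\end{slproof}

Set $\phi(b)=h$.
Let $\Sigma$ be the set of twigs in $T(b)-b$, and let $L$ be the set of leaves of $T$ that are not yet embedded.
Let $E$ consist of the vertices in the sets $X_\ell$, together with the following vertices, to which we extend $\pi$.
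\begin{itemize}
\item For each entry $r\in T(b)$, include $\psi(r)$.
If $r=r_\ell$ for a long tip $\ell$, map $\psi(r)$ to a child of $\ell^\circ$ outside $\pi(X_\ell)$.
Otherwise, map it to $r^\circ$.
\item For each tip $\ell\in T(b)-b$ that is not exhausted, include $\psi(\ell)$, and map it to $\ell^\circ$.
\end{itemize}
No vertex of $E$ is used by $\phi$, and $\pi$ is a side-respecting map from $E$ to $\Sigma\cup L$.
The sets $T(r)$ are disjoint for distinct entries $r$.
Within $T(r)$, the images of $\pi$ are distinct nodes on the side of $r$, together with at most one node $\ell^\circ$ on the other side, where $\ell$ is the parent of $r$.
Any other image is a tip $\ell$ with $\ell^\circ=\ell$, and it arises only from $\psi(\ell)$.
So $\pi$ is injective.

\begin{sublemma}
\label{nbrs}
Each neighbour of an ordinary vertex is ordinary, used by $\phi$, in $E$, or equal to $\psi(b)$.
\end{sublemma}

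\begin{slproof}
Any other vertex is the image under $\psi$ of a node of $D\cap T(b)$ that is exhausted or is not a tip.
Such a vertex has no ordinary neighbour, by the definition of $X_\ell$ and by \ref{port}(ii).
\end{slproof}

Now embed the remaining nodes of $T(b)-(\Sigma\cup L)$ at ordinary vertices, parents first.
When a node of $T_i$ is next, the image of its parent is ordinary, so it has more than $|T_i|$ neighbours.
At most $|T_i|-1$ of these are used or in $E$.
So, by \ref{nbrs}, at least one is ordinary and unused.

Finally, we apply Lemma~\ref{complete} in $H'=H-\psi(b)$.
Every vertex outside $\Lambda$ is rich in $H'$.
If a node outside $\Sigma$ has a child in $\Sigma\cup L$, then it is mapped to an ordinary vertex, or is an entry outside $T(b)$.
In either case its image is outside $\Lambda$, so (a) holds.
The parents of the nodes in $\Sigma$ are mapped to ordinary vertices, so (b) follows from \ref{nbrs}.

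For (c), a vertex of $E$ that is not rich in $H'$ lies in $\Lambda$, so it is $\psi(\ell)$ for a tip $\ell$ that is not exhausted.
Suppose that $\ell^\circ\in\Sigma$.
If $\ell^\circ=\ell$, then each child $r$ of $\ell$ is an entry and a leaf, and $\pi(\psi(r))=r$.
If $\ell^\circ\ne\ell$, then $\ell$ is long, and $\pi$ maps $X_\ell+\psi(r_\ell)$ onto the children of $\ell^\circ$.
So (c) holds, and $H'$ contains a copy of $T$.
This is the desired contradiction.
\end{proof}

\subsection*{Completing the argument}

\setcounter{theorem}{1}
\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that no copy of $T$ is detachable.
Choose a copy $U$, and a set $B$ that is linked in $V-U$, with $|B|$ as large as possible.
A \emph{frame} is a triple $(W,Q,w)$, where $W$ and $Q$ are disjoint subsets of $V$, such that
\begin{enumerate}[label=\rm(\alph*)]
\item $B$ is linked in $W$;
\item $w\in(W\cup Q)-B$, and $B+w$ is linked in $W\cup Q$; and
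\item some copy of $T$ avoids $W$.
\end{enumerate}
As $G$ is $k$-connected, $(V-U,U,w)$ is a frame for each $w\in U$.
By the choice of $B$, every frame has $Q\ne\emptyset$.

Choose a frame with $|Q|$ minimum; subject to this, with $|W|$ minimum; and subject to this, with as many edges in $G[W\cup Q]$ as possible.
Let $W^+=W\cup Q$, and fix $q\in Q$.

\begin{sublemma}
\label{high}
If $x\in V-W$ and some copy of $T$ avoids $W+x$, then $x\notin Q$ and $d_W(x)\le2k$.
\end{sublemma}

\begin{slproof}
If $x\in Q$, then $(W+x,Q-x,w)$ is a better frame.
So $x\notin Q$.
The set $B$ is linked in $W^+-q$.
However, $B+x$ is not linked in $W^+-q+x$, for otherwise $(W+x,Q-q,x)$ is a better frame.
Take the set given by Lemma~\ref{grow}, and remove $w$ from it if necessary.
Allowing for the extra neighbours $q$ and $w$, we obtain a $2k$-pocket of $W^+ +x$ that contains $x$ and avoids $B+w$.
Let $P$ be a minimal such pocket.

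Suppose that $P$ contains a vertex $v\in Q$.
By Lemmas~\ref{exchange}(i) and~\ref{transfer}(i), the set $B+w$ is linked in $W^+ +x-v$.
So $(W+x,Q-v,w)$ is a better frame; a contradiction.
Hence $P$ avoids $Q$.

Suppose that $d_W(x)>2k$, and apply Lemma~\ref{exchange} to $W^+$.
We obtain a set $W'\subseteq W+x$ such that $W'\cup Q$ replaces $W^+$ over $(B+w)\cup Q$.
Moreover, either $|W'|<|W|$, or $|W'|=|W|$ and $G[W'\cup Q]$ has more edges than $G[W^+]$.
By Lemma~\ref{transfer}, the set $B+w$ is linked in $W'\cup Q$, and $B$ is linked in $W'$.
So $(W',Q,w)$ is a better frame; a contradiction.
\end{slproof}

\begin{sublemma}
\label{room}
$|V-W|>m$.
\end{sublemma}

\begin{slproof}
Suppose not.
Then $V-W$ is a copy of $T$, so $d_W(v)>2k$ for every $v\in V$.
This copy is not detachable, so Lemma~\ref{size} gives a separation $(A,Z,C)$ of $W$ with $|Z|<k$ and $|A|,|C|>k$.
As $B$ is linked in $W$, we may assume that $|A\cap B|\le|Z|$.
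Then $A-(B+w)$ is a $2k$-pocket of $W$.
Let $x$ lie in a minimal $2k$-pocket contained in it.
By Lemmas~\ref{dense}(i) and~\ref{transfer}(i), the set $B$ is linked in $W-x$, and hence in $W^+-q-x$.

If $B+x$ is linked in $W^+-q$, then $(W,Q-q,x)$ is a better frame.
So Lemma~\ref{grow} applies and, as in \ref{high}, some $2k$-pocket of $W^+$ avoids $B+w$.
Let $P$ be a minimal such pocket.
By Lemma~\ref{dense}(i), every vertex of $P$ is spare.
If $P$ contains a vertex $v\in Q$, then $(W,Q-v,w)$ is a better frame.
Otherwise, take any $v\in P$.
Then $W^+-v$ replaces $W^+$ over $(B+w)\cup Q$, so $(W-v,Q,w)$ is a better frame by Lemma~\ref{transfer}.
Either way, we have a contradiction.
\end{slproof}

Let $H=G-W$, and let $\Lambda$ be the set of vertices that lie in every copy of $T$ in $H$.
By \ref{high}, we have $Q\subseteq\Lambda$, and each $x\in V(H)-\Lambda$ has degree at least $\tau(x)+1$ in $H$.
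By \ref{room} and Lemma~\ref{key}, the set $\Lambda$ is empty.
Since $Q\ne\emptyset$, this is a contradiction.
\end{proof}

\section{The lobster case}
\label{seclobster}

We now obtain the conjectured bound for lobsters.

\begin{theorem}
\label{lobster}
Let $T$ be a lobster.
If $G$ is $k$-connected and every vertex $v$ has degree at least $\tau(v)+k$, then $G$ has a detachable copy of $T$.
\end{theorem}

\subsection*{Finding a copy of $T$}

Unlike Lemma~\ref{key}, the next lemma starts from only part of a copy.
This is the one step that requires $T$ to be a lobster.

\begin{lemma}
\label{partial}
Let $T$ be a lobster, and let $D$ be a set of nodes that omits the root and contains every child of each of its members.
Let $\psi$ be an embedding of $D$ in a subgraph $H$ of $G$.
If $Y=V(H)-\psi(D)$ is non-empty, and every vertex of $Y$ is rich in $H$, then $H$ contains a copy of $T$.
\end{lemma}

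\begin{proof}
Adjacency refers to $H$.
Let $v_1\dotsm v_n$ be the spine.
Let $i$ be least such that $v_i\in D$ and $\psi(v_i)$ has a neighbour $y\in Y$.
Note that $i\ge2$.
If there is no such index, let $i=n+1$, let $T(v_i)=\emptyset$, and choose $y\in Y$ on the same side as $v_n$.
This is possible because a vertex of $Y$ on the other side is rich and is not adjacent to an image of $v_n$, so it has a neighbour in $Y$.

Let $\phi$ agree with $\psi$ on $T(v_i)$, and let $\phi(v_{i-1})=y$.
Embed $v_{i-2},\dotsc,v_1$ in $Y$, in that order.
To see that this can be done, suppose that $v_j\in T_s$ is next.
The vertex $\phi(v_{j+1})$ has at least $|T_s|$ neighbours.
Those outside $Y$ are images under $\psi$ of nodes other than $v_1,\dotsc,v_{i-1}$, and the used ones in $Y$ are images of nodes among $v_{j+1},\dotsc,v_{i-1}$.
None of these nodes is $v_j$, so some neighbour in $Y$ is unused.

The remaining nodes form a set $\Sigma$ of twigs and a set $L$ of leaves.
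Let $E=\psi\bigl(D\cap(\Sigma\cup L)\bigr)$, and let $\pi$ be the restriction of $\psi^{-1}$ to $E$.
Condition (a) of Lemma~\ref{complete} holds because $v_1,\dotsc,v_{i-1}$ are mapped into $Y$.
By the choice of $i$, each unused neighbour of a vertex of $Y$ lies in $Y\cup E$, so (b) holds.
Finally, (c) holds because $D$ contains the children of its members.
\end{proof}

\subsection*{Keeping the graph $k$-connected}

\setcounter{theorem}{1}
\begin{proof}[Proof of Theorem~\ref{lobster}]
Suppose that no copy of $T$ is detachable.
List the nodes as $u_1,\dotsc,u_m$, with every node after its children.
A \emph{split} is a tuple $(X,F,S,R)$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item $X$ is the image of an embedding of $\{u_1,\dotsc,u_j\}$, for some $j$ with $0\le j<m$;
\item $G-X$ is $k$-connected; and
\item $(F,S,R)$ is a separation of $V-X$ with $|S|=k$, $|F|>k$ and $R\ne\emptyset$.
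\end{enumerate}

\begin{sublemma}
\label{first}
For each copy $U$ of $T$, there are a set $X'\subseteq U$ and a vertex $x\in U-X'$, and a separation $(A,Z,C)$ of $V-X'-x$, such that both $(X',A,Z+x,C)$ and $(X',C,Z+x,A)$ are splits.
\end{sublemma}

\begin{slproof}
Delete the images of $u_1,u_2,\dotsc$ in turn.
Let $x$ be the first vertex whose deletion destroys $k$-connectivity, and let $X'$ be the set deleted before it.
The graph $G-X'-x$ has minimum degree at least $k$.
So Lemma~\ref{size} gives a separation $(A,Z,C)$ with $|Z|<k$ and $|A|,|C|>k$.
As $G-X'$ is $k$-connected, $|Z+x|=k$.
\end{slproof}

In particular, a split exists.
Choose a split $(X,F,S,R)$ with $|F|+|X|$ minimum.

\begin{sublemma}
\label{slinked}
$S$ is linked in $S\cup F$.
\end{sublemma}

\begin{slproof}
Let $(A,Z,C)$ be a separation of $S\cup F$ with $|Z|<k$.
As $|F|>k$, we may assume that $A\cap F\ne\emptyset$.
In $G-X$, the set $Z\cup(A\cap S)$ separates $A\cap F$ from $R$.
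Hence $|Z|\ge k-|A\cap S|=|S-A|$.
\end{slproof}

Choose $J\subseteq F$ such that $S\cup J$ replaces $S\cup F$ over $S$, with $|J|$ minimum and, subject to this, with as many edges in $G[S\cup J]$ as possible.
By \ref{slinked} and Lemma~\ref{transfer}(i), the set $S$ is linked in $S\cup J$.
Let $Y=F-J$.

\begin{sublemma}
\label{newcopy}
$G[X\cup Y]$ contains a copy of $T$.
\end{sublemma}

\begin{slproof}
The set $F$ is a $k$-pocket of $S\cup F$, and each of its vertices has at least $k$ neighbours in $S\cup F$.
Since $X$ contains no image of the root, equality can hold only for vertices on the same side as the root.
By Lemma~\ref{dense}(ii), some vertex of $F$ is spare.
So $Y\ne\emptyset$.

Let $y\in Y$.
The set $J+y$ is a $k$-pocket of $(S\cup J)+y$, so it contains a $k$-pocket that is minimal subject to containing $y$.
If $y$ has more than $k$ neighbours in $S\cup J$, then Lemma~\ref{exchange} contradicts the choice of $J$.
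So $y$ has at most $k$ neighbours in $S\cup J$.
It has none in $R$, and is therefore rich in $G[X\cup Y]$.
Now apply Lemma~\ref{partial}.
\end{slproof}

Apply \ref{first} to a copy of $T$ in $G[X\cup Y]$, obtaining $X'$, $x$ and $(A,Z,C)$.
Observe that $R\cup S\cup J\subseteq A\cup Z\cup C$.
Since $S$ is linked in $S\cup J$, we may assume, by swapping $A$ and $C$ if necessary, that $|S-C|\le|Z\cap(S\cup J)|$.
Equivalently,
\[
|A\cap S|\le|Z\cap J|.
\]
In $G-X$, the neighbours of $A\cap R$ outside $A\cap R$ lie in $\bigl(Z\cap(R\cup S)\bigr)\cup(A\cap S)$.
This set avoids $F$ and has at most $|Z|<k$ vertices.
As $G-X$ is $k$-connected, it follows that $A\cap R=\emptyset$.
Thus $Z\cap J$, $A-S$, $X'$ and $\{x\}$ are pairwise disjoint subsets of $F\cup X$, and
\[
|A|+|X'|\le|Z\cap J|+|A-S|+|X'|<|F|+|X|.
\]
So the split $(X',A,Z+x,C)$ contradicts our choice of $(X,F,S,R)$.
\end{proof}

\section{Conclusion}

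The two cases give our main theorem.

\begin{theorem}
\label{main}
Let $k\ge1$, let $G$ be a $k$-connected bipartite graph, and let $T$ be a tree whose larger colour class has $t$ vertices.
Suppose that either
\begin{enumerate}
\item $\delta(G)\ge t+2k+1$, or
\item $T$ is a lobster and $\delta(G)\ge t+k$.
\end{enumerate}
Then $G$ has a subgraph $T'$ isomorphic to $T$ such that $G-V(T')$ is $k$-connected.
Moreover, $T'$ can be chosen with a prescribed colour class on a prescribed side of $G$.
\end{theorem}

\begin{proof}
Label the sides and the colour classes as prescribed.
Then $\tau(v)\le t$ for every vertex $v$, so Theorem~\ref{general} applies in case (i), and Theorem~\ref{lobster} applies in case (ii).
\end{proof}

The bound in (ii) is best possible, and the bound in (i) is within $k+1$ of best possible.
The full conjecture of Luo, Tian and Wu would follow, by the proof of Theorem~\ref{lobster}, if Lemma~\ref{partial} held for every tree.
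We have not been able to decide whether it does.

\end{document}
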